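\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ri}{\mathcal R(I)}
\newcommand{\Fi}{\mathcal F(I)}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sc}{\mathbb S}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Rees algebras of sparse matrices with few zeros in each column}
\author{Claude}
\date{Autonomous unpublished manuscript}

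\begin{abstract}
Let $I$ be generated by the maximal minors of a sparse $m\times n$ matrix with at most two zeros in each column, over a field of characteristic zero. We give explicit defining equations for the Rees algebra and the special fiber ring of $I$, for all $m$ and $n$. The new equations are indexed by the rigidity circuits of a graph. Both algebras have rational singularities, $I$ is of fiber type, and its powers have linear resolutions. The number two cannot be increased: with three zeros in a column, every reduced equidimensional singularity defined over the prime field occurs in both algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a polynomial ring over a field $K$ and let $I$ be an ideal generated by forms of one degree. These forms define a rational map. The Rees algebra $\Ri=\bigoplus_{k\ge0}I^kt^k$ is the coordinate ring of its graph, and the special fiber ring $\Fi=\Ri\otimes_RK$ is the coordinate ring of its image. One would like to present these algebras by generators and relations and to know their singularities. This has been achieved for rather few classes of ideals.

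The model case is that of the maximal minors of a generic matrix. Here $\Fi$ is defined by the Pl\"ucker relations, and $\Ri$ by the Pl\"ucker relations together with the linear syzygies of $I$. Both are normal Cohen--Macaulay domains and all powers of $I$ have linear resolutions, see \cite{EH,BV,BCV}.

A matrix is \emph{sparse} if its nonzero entries are distinct variables. The maximal minors of such matrices were studied by Giusti and Merle \cite{GM}, and Boocher \cite{Boo} showed that they are a universal Gr\"obner basis of an ideal with a linear resolution. Celikbas, Dufresne, Fouli, Gorla, Lin, Polini, and Swanson \cite{Sparse} extended the results of the generic case to sparse $2\times n$ matrices and outlined an extension to ladders; see \cite{Ladder,Gor} for later work on ladders. They raised the problem of understanding $\Ri$ and $\Fi$ for sparse $m\times n$ matrices, and conjectured that these algebras are always normal, Cohen--Macaulay, and Koszul. In the cases just mentioned the algebras have toric degenerations and are defined by specializing the generic equations. Geometrically, $\Proj\Fi$ is the closure of a basis shape locus in the sense of \cite{Marcott}.

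In this paper we leave $m$ and $n$ arbitrary and measure sparsity by the number of zeros in a column. With at most two zeros, the pattern is encoded by a multigraph on the set of rows, and every multigraph occurs. We solve the problem for all such matrices in characteristic zero. Equations of degree up to $m-1$ appear which have no counterpart in the generic case. With three zeros, we show that the singularities are arbitrary.

Our method does not use a degeneration. We write $\Ri$ as a ring of invariants of the coordinate ring $A$ of a variety of points and hyperplanes, and we study the minimal free resolution of $A$ by the Kempf--Weyman technique \cite{Wey}. The key step is Proposition~\ref{vanishing}, a vanishing theorem on a compactified configuration space. We prove it by expanding a line bundle according to the clusters of points that collide. Each cluster contributes homogeneous bundles on a single projective space, where Bott's theorem applies.

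The variety $\Spec A$ is related to the configuration varieties of Magyar \cite{Mag}. In the plane it is the cone over the picture variety of Martin \cite{Mar}, and we confirm his conjecture that picture varieties and slope varieties are Cohen--Macaulay (Corollary~\ref{martin}). On an affine chart, the picture variety is the closure of the graph of a family of linear projections. Such varieties are multiplicity free \cite{Li}, so that Brion's theorem \cite{Bri} applies to them; see \cite{BF} for related Kempf collapsings. The variety $\Spec A$ is not multiplicity free in general, and we do not use these results. Our complexes are close in spirit to those used for products of linear ideals in \cite{DS}. Our determinants go back to the pure conditions of White and Whiteley \cite{WW} and to Martin's tree polynomials.

The two theorems below collect our results. The relations in the first are defined in Section~\ref{notation}.

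\begin{theorem}\label{main}
Let $K$ have characteristic zero, let $3\le m\le n$, and let $X$ be a sparse $m\times n$ matrix with at most two zeros in each column. Let $I=I_m(X)\neq0$.
\begin{enumerate}[$($a$)$]
\item $\Fi$ is defined by the Pl\"ucker relations, the vanishing relations, and the circuit relations. These have degree at most $m-1$, and this bound is attained for every $m$.
\item $\Ri$ is of fiber type. It is defined by the equations in $($a$)$ and the linear relations.
\item $\Ri$ and $\Fi$ have rational singularities, so they are normal and Cohen--Macaulay.
\item Every power of $I$ has a linear resolution.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{murphy}
Let $K$ be any field and let $Z$ be obtained by base change to $K$ from a reduced equidimensional scheme of finite type over the prime field. Let $z$ be a singular point of $Z$. There is a sparse matrix with at most three zeros in each column such that $\Ri$ and $\Fi$ each have a localization whose completion is a power series ring over $\widehat{\cO}_{Z,z}$.
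\end{theorem}

As $\Ri$ and $\Fi$ are domains, neither reducedness nor equidimensionality can be dropped. Thus, in characteristic zero, two is the largest number of zeros per column for which the normality and Cohen--Macaulayness conjectured in \cite{Sparse} always hold. The conjectured Koszul property fails already with two zeros, see Example~\ref{sharp}.

\section{Notation}\label{notation}

We write $[m]=\{1,\dots,m\}$. Let $X=(x_{aj})$ be a sparse $m\times n$ matrix, let $R=K[X]$, and put
$$S_j=\{a\in[m]\mid x_{aj}=0\}.$$
Let $y_{j_1\dots j_m}$ be a variable, alternating in its indices, for the minor on columns $j_1,\dots,j_m$. We write $\Ri=R[y]/\mathcal J$ and $\Fi=K[y]/\mathcal K$. The ideal $\mathcal J$ contains the Pl\"ucker relations, the \emph{linear relations}
$$\sum_{i=0}^m(-1)^ix_{aj_i}\,y_{j_0\dots\widehat{j_i}\dots j_m},$$
and the \emph{vanishing relations} $y_{j_1\dots j_m}$, where $S_{j_1}\cap\dots\cap S_{j_m}\ne\emptyset$.

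Until the end of Section~\ref{equations} we assume that $|S_j|\le2$ for all $j$ and that $K$ has characteristic zero. We may and do take $K$ algebraically closed. A column $j$ with two zeros is called an \emph{edge}, and we fix an ordering $S_j=\{a_j,b_j\}$ of its vertices. This defines a multigraph on $[m]$.

\begin{definition}
Let $d\ge2$. A nonempty set $J$ of edges, with vertex set $T$ of cardinality $r$, is a \emph{$d$-circuit} if $|J|=d(r-1)$ and each $T'\subsetneq T$ with $|T'|\ge2$ contains fewer than $d(|T'|-1)$ edges of $J$.
\end{definition}

Let $V$ be a vector space of dimension $d+1$ and let $u_1,\dots,u_n,\phi\in V^*$. For a $d$-circuit $J$, fix $a_0\in T$ and consider the linear system
\begin{equation}\label{system}
u_j(p_{a_j}-p_{b_j})=0\quad(j\in J),\qquad \phi(p_a)=0\quad(a\in T\setminus\{a_0\})
\end{equation}
in unknown vectors $p_a\in V$, where $p_{a_0}=0$. It is square of size $(d+1)(r-1)$. Let $\Delta_J(u,\phi)$ be its determinant. Laplace expansion gives
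\begin{equation}\label{laplace}
\Delta_J(u,\phi)=\sum\pm\prod_{a\in T\setminus\{a_0\}}\det(u_{J_a},\phi).
\end{equation}
The sum runs over the partitions of $J$ into sets $J_a$, where $J_a$ consists of $d$ edges containing $a$. In particular, $\Delta_J$ is $\SL(V)$-invariant, linear in each $u_j$ with $j\in J$, and of degree $r-1$ in $\phi$.

\begin{definition}
Let $d=m-1$ and let $J$ be a $d$-circuit. With new variables $c_1,\dots,c_n$ and the signs of (\ref{laplace}), put
$$D_J=\sum\pm\prod_{a\in T\setminus\{a_0\}}\Big(\sum_{k=1}^nc_k\,y_{J_a,k}\Big).$$
The \emph{circuit relations} are the coefficients of the $D_J$ as polynomials in $c$. Those coming from $J$ have degree $r-1\le m-1$.
\end{definition}

\begin{example}
For the matrix
$$X=\begin{pmatrix}
0&0&x_{13}&x_{14}&0&0&x_{17}\\
x_{21}&x_{22}&0&0&0&0&x_{27}\\
0&0&0&0&x_{35}&x_{36}&x_{37}\\
x_{41}&x_{42}&x_{43}&x_{44}&x_{45}&x_{46}&x_{47}
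\end{pmatrix}$$
the multigraph is a triangle with doubled edges, which is a $3$-circuit. The vanishing relations are $y_{1234},y_{1256},y_{3456}$. The coefficient of $c_7^2$ in $D_J$ is $\pm(y_{1257}y_{3467}-y_{1267}y_{3457})$.
\end{example}

Let $\PP$ be the space of lines in $V$, with tautological sequence $0\to\ell\to V\otimes\cO\to Q\to0$. We write $\Sc_\lambda$ for Schur functors, allowing negative parts. We use Bott's theorem \cite[Chapter 4]{Wey} in the following form. For $\kappa=(\kappa_1\ge\dots\ge\kappa_d)$, the group $H^p(\PP,\Sc_\kappa Q\otimes\ell^e)$ is nonzero exactly in the two cases below, and then it equals $\Sc_\lambda V$:
\begin{equation}\label{bott}
\begin{aligned}
&p=0,\quad \kappa_d\ge e, &&\lambda=(\kappa_1,\dots,\kappa_d,e);\\
&1\le p\le d,\quad \kappa_{d-p}\ge e-p>\kappa_{d-p+1}, &&\lambda=(\kappa_1,\dots,\kappa_{d-p},e-p,\kappa_{d-p+1}+1,\dots,\kappa_d+1).
\end{aligned}
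\end{equation}
Here $\kappa_0=\infty$.

\section{The incidence algebra and its resolution}\label{incidence}

In this section $d\ge2$ is arbitrary. Let $B=K[h,u]$ be the coordinate ring of $V^m\times(V^*)^n$, whose points we write as $(h_1,\dots,h_m,u_1,\dots,u_n)$. Let $\fP\subset B$ be the ideal of the set
\begin{equation}\label{openset}
\{(h,u)\mid \text{the $h_a$ span $m$ distinct lines, and } u_j(h_a)=0\text{ whenever }a\in S_j\}.
\end{equation}
We call $A=B/\fP$ the \emph{incidence algebra}. The goal of the section is the following result.

\begin{theorem}\label{A}
\begin{enumerate}[$($a$)$]
\item $A$ is a normal domain with rational singularities.
\item $\operatorname{Tor}^B_i(A,K)$ has degree at most $i$ in $h$.
\item $\fP$ is generated by the forms $u_j(h_a)$ with $a\in S_j$, the determinants $\det(u_{j_0},\dots,u_{j_d})$ with $S_{j_0}\cap\dots\cap S_{j_d}\neq\emptyset$, and the coefficients with respect to $\phi$ of the $\Delta_J(u,\phi)$, where $J$ runs over the $d$-circuits.
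\end{enumerate}
\end{theorem}

For $T\subseteq[m]$, let $\pi_T\colon W_T\to\PP^T$ be the polydiagonal compactification \cite{DP,Ul}. It is obtained by blowing up the strict transforms of all intersections of diagonals, in order of increasing dimension. It is smooth and projective, and $\GL(V)$ acts on it. For an edge $j$ inside $T$, the ideal of the diagonal $\{\ell_{a_j}=\ell_{b_j}\}$ generates an invertible ideal $\cO(-E_j)$ on $W_T$. For a set $J$ of such edges, put $E_J=\sum_{j\in J}E_j$ and
$$\mathcal C_J=\bigotimes_{j\in J}\,[\,\cO\longrightarrow\cO(E_j)\,].$$
This is a Koszul complex in cohomological degrees $-|J|,\dots,0$. All iterated extensions below are taken in the $\GL(V)$-equivariant derived category.

\begin{lemma}\label{cluster}
Let $J$ form a connected graph with vertex set $T$, where $r=|T|\ge2$, and put $\delta=d(r-1)$. Then $R\pi_{T*}\mathcal C_J$ is an iterated extension of complexes $(\Sc_\nu Q\otimes\ell^{-w})[-q]$ on the small diagonal $\PP\subset\PP^T$, with
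$$\nu_d\ge r-1,\qquad \delta\le w\le|J|,\qquad q\le w-1-(|J|-\delta).$$
If a term with $q=w-1$ occurs, then $J$ is a $d$-circuit, $w=|J|$, and $\nu=(r-1,\dots,r-1)$.
\end{lemma}

\begin{proof}
The small diagonal has normal bundle $\mathcal N=(Q\otimes\ell^{-1})^{\oplus(r-1)}$, of rank $\delta$. Its preimage in $W_T$ is a smooth divisor $E_0$, and $\rho\colon E_0\to\PP$ is a fiber bundle that factors through $\PP(\mathcal N)$. The fiber $F$ is the iterated blowup of $\PP^{\delta-1}$ along the linear subspaces given by the other polydiagonals. The bundle $\cO(-E_0)|_F$ is the pullback $\cO(H)$ of $\cO(1)$, so it is nef and big. Each $\cO(-E_j)|_F$ is globally generated.

Write $E_j=E_0+E_j'$. Since $J$ is connected, the ideals of its diagonals add up to the ideal of the small diagonal. Hence the divisors $E'_j$ have no common point, and their Koszul complex
$$\mathcal G^i=\bigoplus_{J'\subseteq J,\ |J'|=i}\cO(E'_{J'})$$
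is locally split exact. Let $\mathcal Z^w$ be the image of $\mathcal G^{w-1}\to\mathcal G^w$. The complex $\mathcal C_J$ has terms $\mathcal G^i(iE_0)$, and its differential is that of $\mathcal G$ times the equation of $E_0$. Its cohomology sheaves are therefore
$$\mathcal H_w=\mathcal Z^w(wE_0)|_{E_0}\quad\text{in degree }w-|J|,\qquad 1\le w\le|J|.$$

The sheaf $\mathcal H_w$ has a left resolution by the $\mathcal G^i(wE_0)|_{E_0}$ with $i<w$. These are sums of line bundles
$$\mathcal L=\cO_{E_0}(E'_{J'}+wE_0)=\cO_{E_0}\big(E_{J'}+(w-|J'|)E_0\big),\qquad |J'|<w.$$
As $\mathcal L^{-1}$ is nef and big on $F$, Kawamata--Viehweg vanishing gives $R^p\rho_*\mathcal L=0$ for $p\ne\delta-1$. The inclusion $\cO_{E_0}(wE_0)\subseteq\mathcal L$ is surjective on top cohomology, so $R^{\delta-1}\rho_*\mathcal L$ is a quotient of
$$R^{\delta-1}\rho_*\cO_{E_0}(wE_0)=\Sym^{w-\delta}\mathcal N\otimes\det\mathcal N.$$
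This bundle is zero for $w<\delta$. Otherwise it is a direct sum of irreducible homogeneous bundles $\Sc_\nu Q\otimes\ell^{-w}$ with $|\nu|=w$ and $\nu_d\ge r-1$. Each $R^p\rho_*\mathcal H_w$ is a subquotient of a sum of copies of it, and vanishes for $p\ge\delta$. It contributes to $R\pi_{T*}\mathcal C_J$ in degree $q=p+w-|J|$. This proves the first claim.

If $q=w-1$, then $w=|J|=\delta$, $p=\delta-1$, and $\nu=(r-1,\dots,r-1)$. In this case $\mathcal H_w=\cO_{E_0}(E_J)$. By Serre duality, the divisor
$$(K_F-E_J)|_F=(K_F+\delta H)-E'_J|_F$$
has a nonzero section. Now $K_F+\delta H$ is the relative canonical divisor of $F$ over $\PP^{\delta-1}$. It is effective and exceptional, so it is the only member of its linear system, and thus it contains $E'_J|_F$. Let $T'\subsetneq T$ with $|T'|\ge2$, and consider the exceptional divisor over the subspace where the points of $T'$ coincide. Its multiplicity in the relative canonical divisor is $d(|T'|-1)-1$. Its multiplicity in $E'_J|_F$ is the number of edges of $J$ inside $T'$. So $J$ is a $d$-circuit.
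\end{proof}

Let $W=W_{[m]}$, and let $\ell_a,Q_a$ be the pullbacks of $\ell,Q$ from the $a$th factor.

\begin{proposition}\label{vanishing}
Let $J_0$ be a set of edges. For $a\in[m]$ let $\alpha_a\ge0$ and $e_a\ge\#\{j\in J_0\mid b_j=a\}$. Put $\alpha=\sum\alpha_a$ and $e=\sum e_a$. Suppose that $\Sc_\lambda V$ occurs in
\begin{equation}\label{group}
H^p\Big(W,\ \cO(E_{J_0})\otimes\bigotimes_{a}\big(\ell_a^{e_a}\otimes{\textstyle\bigwedge^{\alpha_a}}Q_a^*\big)\Big).
\end{equation}
\begin{enumerate}[$($a$)$]
\item We have $p\le e$. If $p=e$, then $\alpha=e$ and $\lambda=0$.
\item Let $\alpha=0$ and $p=e-1$. Then either $e=e_a=d+1$ for some $a$ and $\lambda=(1,\dots,1)$, or $J_0$ contains a $d$-circuit with $e$ edges and $r$ vertices and $\lambda=(r-1,\dots,r-1,0)$.
\item If $\alpha=0$ and $e_a>\#\{j\in J_0\mid b_j=a\}$ for every $a$, then $\lambda_{d+1}\ge m$.
\end{enumerate}
\end{proposition}

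\begin{proof}
Tensoring the triangles $\cO\to\cO(E_j)\to\mathcal C_{\{j\}}$ shows that $\cO(E_{J_0})$ is an iterated extension of the $\mathcal C_J$ with $J\subseteq J_0$. Fix $J$ and let $(T,J_T)$ run over the connected components of the graph $([m],J)$, including the isolated vertices. By the projection formula, the derived pushforward of $\mathcal C_J$ to $\PP^m$ is the same for every smooth birational model on which the $E_j$, $j\in J$, are defined. Using the model $\prod_TW_T$, we see that it is the external tensor product of the $R\pi_{T*}\mathcal C_{J_T}$.

By Lemma~\ref{cluster} and the K\"unneth formula, for some $J$ the representation $\Sc_\lambda V$ occurs in a product
$$\bigotimes_TH^{p_T}\big(\PP,\ \Sc_{\kappa^T}Q\otimes\ell^{e_T-w_T}\big),\qquad p=\sum_T(p_T+q_T).$$
Here $e_T=\sum_{a\in T}e_a$, and $\Sc_{\kappa^T}Q$ is a summand of $\Sc_{\nu^T}Q\otimes\bigotimes_{a\in T}\bigwedge^{\alpha_a}Q^*$. The data $\nu^T,w_T,q_T$ are as in Lemma~\ref{cluster} if $|T|\ge2$, and are zero if $|T|=1$. Put $\sigma_T=e_T-p_T-q_T$, so that $\sum\sigma_T=e-p$.

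We have $e_T\ge|J_T|\ge w_T$ and $\kappa^T_d\ge\nu^T_d-|T|\ge-1$. Hence (\ref{bott}) gives $p_T\le e_T-w_T$, that is,
$$\sigma_T\ge w_T-q_T.$$
The right side is zero if $|T|=1$ and positive otherwise.

(a) It follows that $p\le e$. If $\sigma_T=0$, then $T=\{a\}$ and $H^{e_a}(\PP,\bigwedge^{\alpha_a}Q^*\otimes\ell^{e_a})\ne0$. By (\ref{bott}), $\alpha_a=e_a$ and this group is the trivial representation. This proves the second claim.

(b) One component $T$ has $\sigma_T=1$, and by the above all others are vertices with $e_a=0$. If $T=\{a\}$, then $H^{e_a-1}(\PP,\ell^{e_a})\neq0$, so $e_a=d+1$ and the group is $\det V$. Otherwise $q_T=w_T-1$ and $p_T=e_T-w_T$. By Lemma~\ref{cluster}, $J_T$ is a $d$-circuit and $\kappa^T=(r-1,\dots,r-1)$. Since $\kappa^T_d\geq0$, formula (\ref{bott}) forces $p_T=0$. So $e=w_T=|J_T|$ and $\lambda$ is as claimed.

(c) Now $e_T-w_T\ge|T|$ and $\kappa_d^T\ge|T|-1$. In both cases of (\ref{bott}), the last part of the highest weight of the factor indexed by $T$ is at least $|T|$. Thus $\lambda_{d+1}\ge\sum|T|=m$.
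\end{proof}

The next lemma identifies the equations that come from circuits. Fix a basis $v_1,\dots,v_{d+1}$ of $V$. Let $\phi_0$ be the last vector of the dual basis, let $V_0=\ker\phi_0$, and put $\bar u_j=u_j|_{V_0}$.

\begin{lemma}\label{circuit}
Let $J$ be a $d$-circuit. Then $\Delta_J(u,\phi_0)\ne0$, and every element of $\fP$ that is a multilinear form in the $\bar u_j$, $j\in J$, is a scalar multiple of it.
\end{lemma}

\begin{proof}
Put $\delta=d(r-1)=|J|$. Up to sign, $\Delta_J(u,\phi_0)$ is the determinant of the system $\bar u_j(p_{a_j}-p_{b_j})=0$, where $p\in V_0^{r-1}$ and $p_{a_0}=0$. Fix a partition of $T$ into $c\ge2$ blocks, of which $c'$ are not singletons. Consider the pairs $([p],\bar u)$ that solve the system and for which the blocks are the classes of equal $p_a$. Since $J$ is a circuit, at least $d(c-1)+c'$ of its edges join different blocks. So these pairs form a set of dimension at most
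$$\big(d(c-1)-1\big)+d\delta-\big(d(c-1)+c'\big)=d\delta-1-c'.$$
The space of all $\bar u$ has dimension $d\delta$. Therefore the determinant is nonzero, and on a dense subset of its zero locus there is a solution with distinct $p_a$.

Given such a solution, put $h_a=v_{d+1}+p_a$ for $a\in T$, and extend $\bar u_j$ to $V$ so that $u_j(h_{a_j})=0$. Take the other $h_a$ general and the other $u_j$ zero. This is a point of (\ref{openset}). Hence a form $g\in\fP$ as in the statement vanishes on the zero locus of the determinant. The determinant is multilinear, so it is squarefree and divides $g$. The two have the same degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For each column $j$ we define a subbundle $\Lambda_j\subset V\otimes\cO_W$ whose general fiber is spanned by the $\ell_a$ with $a\in S_j$. This is immediate if $|S_j|\le1$. If $j$ is an edge, the map $\ell_{b_j}\to Q_{a_j}$ vanishes exactly on $E_j$. So $\ell_{b_j}(E_j)$ is a subbundle of $Q_{a_j}$, and we let $\Lambda_j$ be its preimage:
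\begin{equation}\label{Lambda}
0\longrightarrow\ell_{a_j}\longrightarrow\Lambda_j\longrightarrow\ell_{b_j}(E_j)\longrightarrow0.
\end{equation}
The total space of $\bigoplus_a\ell_a\oplus\bigoplus_j\Lambda_j^\perp$ is a resolution of singularities of $\Spec A$. The linear forms vanishing on its fibers form the bundle $\xi=\bigoplus_aQ_a^*\oplus\bigoplus_j\Lambda_j$. By \cite[Theorems 5.1.2, 5.1.3, 5.4.1]{Wey}, there is a minimal equivariant complex with terms
$$F_i=\bigoplus_pH^p\big(W,{\textstyle\bigwedge^{i+p}}\xi\big)\otimes B$$
with the following property. If $F_i=0$ for $i<0$ and $F_0=B$, then $A$ is normal with rational singularities, and $F$ is its minimal free resolution. The complex respects the degrees in each $h_a$ and each $u_j$.

Filter the exterior powers of $\xi$ by means of (\ref{Lambda}). The graded pieces are bundles as in (\ref{group}), where $\alpha$ is the degree in $h$, $e$ is the degree in $u$, and $J_0$ is the set of edges that contribute the factor $\ell_{b_j}(E_j)$. The group (\ref{group}) contributes to $F_i$ for $i=\alpha+e-p$. Proposition~\ref{vanishing}(a) gives $i\ge\alpha\ge0$, and it shows that $i=0$ only if $\alpha=e=p=0$. This proves (a) and (b).

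The elements listed in (c) lie in $\fP$. For $\Delta_J$, note that on (\ref{openset}) and for general $\phi$ the vectors $p_a=h_a/\phi(h_a)-h_{a_0}/\phi(h_{a_0})$ are a nonzero solution of (\ref{system}).

Conversely, choose minimal generators of $\fP$ that span multihomogeneous irreducible representations. These occur in $F_1$, so $\alpha\le1$. If $\alpha=1$, then $p=e=1$ and the representation is trivial. The generator is then some $u_j(h_a)$, and necessarily $a\in S_j$. If $\alpha=0$, we apply Proposition~\ref{vanishing}(b). In the first case, the representation is $\det V$ and it is multilinear in $d+1$ columns with a common zero, so it is spanned by their determinant. In the second case it is multilinear in the columns of a $d$-circuit $J$. Its highest weight has last part zero, so its highest weight vector involves only the $\bar u_j$. By Lemma~\ref{circuit} this vector is a multiple of $\Delta_J(u,\phi_0)$. The representation is therefore contained in the span of the coefficients of $\Delta_J$.
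\end{proof}

We record two consequences. The \emph{picture variety} of a simple graph is the closure of the set of its drawings in $\PP^2$, with a distinct point for each vertex and a line for each edge. The \emph{slope variety} records only the slopes of the lines. Martin conjectured that both are Cohen--Macaulay and expected the first to have rational singularities \cite[Section 1]{Mar}. He treated rigidity-independent graphs in \cite{Mar} and the slope variety of the complete graph in \cite{Mar2}.

\begin{corollary}\label{martin}
In characteristic zero, the multihomogeneous coordinate rings of the picture variety and of the slope variety of every graph have rational singularities. The ideal of the slope variety is generated by the $\Delta_J(u,\phi_0)$, where $J$ runs over the $2$-circuits.
\end{corollary}

\begin{proof}
Take $d=2$ and one column for each edge. The first ring is $A$. The second is the subring generated by the $\bar u_j$. It is obtained by taking the part of degree zero in $h$, and then the part of degree zero in the coordinates $u_j(v_3)$. It is thus a direct summand of $A$, and has rational singularities by Boutot's theorem \cite{Bou}. Its ideal is generated by those generators in Theorem~\ref{A}(c) that have degree zero in both senses.
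\end{proof}

For $d=2$ and the graphs $K_4$ and $K_{3,4}$, Theorem~\ref{A}(c) gives $4+10$ and $16+28$ generators of $\fP\cap K[u]$, respectively. This agrees with the known equations of the quadrilateral set and of the $3\times4$ grid \cite{PS,CMM}.

The second consequence is an analogue of the theorem of Conca and Herzog on products of linear ideals \cite{CH}.

\begin{corollary}
Let $I_{ab}$ be the ideal of $2\times2$ minors of rows $a$ and $b$ of a generic $m\times(d+1)$ matrix, in characteristic zero. Every product of ideals $I_{ab}$ has a linear resolution.
\end{corollary}

\begin{proof}
For each factor $I_{ab}$ take a group of $d-1$ columns with $S_j=\{a,b\}$. By Theorem~\ref{A}(b), the component of $A$ that is multilinear in $u$ has a linear resolution over $K[h]$. So does its direct summand that is alternating within each group. This summand is generated by products of maximal minors of the groups. On (\ref{openset}), the maximal minors of a group are proportional to the complementary minors of $(h_a,h_b)$, up to sign. Hence the summand is isomorphic to a shift of the given product.
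\end{proof}

\section{The Defining Equations of the Rees Algebra}\label{equations}

We now prove Theorem~\ref{main}. Let $d=m-1\geq2$ and $I\ne0$. Regard $h$ as the square matrix with rows $h_a$, and $u$ as the matrix with columns $u_j$. Then $\Spec A$ is the closure of the set of pairs $(h,h^{-1}X)$, with $h$ invertible and $X\in\Spec R$.

By the first fundamental theorem of invariant theory, $B^{\SL(V)}$ is generated by the $u_j(h_a)$, the maximal minors of $u$, and $\det h$. Put $t=1/\det h$. In $A$ these generators become the $x_{aj}$, the maximal minors of $X$ multiplied by $t$, and $t^{-1}$. Taking invariants is exact, so $A^{\SL(V)}=R[It,t^{-1}]$. Let the superscript $(k)$ denote the invariants whose degree in $u$ exceeds their degree in $h$ by $km$. Then
\begin{equation}\label{invariants}
\Ri=\bigoplus_{k\ge0}A^{(k)},
\end{equation}
and the degree in $x$ is the degree in $h$. Likewise $\mathcal R'=\bigoplus_{k\ge0}B^{(k)}$ is the Rees algebra of the maximal minors of the generic matrix $(u_j(h_a))$.

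\begin{theorem}\label{rational}
$\Ri$ and $\Fi$ have rational singularities.
\end{theorem}

\begin{proof}
Adjoin to $A$ a variable $s$ on which $\GL(V)$ acts by the character inverse to that of $A^{(1)}$. By (\ref{invariants}), $\Ri\cong A[s]^{\GL(V)}$ is a direct summand of $A[s]$. Moreover $\Fi$ is the part of $\Ri$ of degree zero in $x$. The result follows from Theorem~\ref{A}(a) and \cite{Bou}.
\end{proof}

\begin{theorem}\label{linear}
$I^k$ has a linear resolution for every $k\geq1$.
\end{theorem}

\begin{proof}
Let $\mathcal U$ be the tautological subbundle on $\Gr(m,n)$, and let $\mathcal W\to\Gr(m,n)$ be the associated bundle with fiber $W$. It carries subbundles $\ell_a,\Lambda_j\subset\mathcal U\subset K^n\otimes\cO$. Let $Y\subset\mathcal W$ be the subscheme where the $j$th coordinate vanishes on $\Lambda_j$ for all $j$. It is the quotient by $\GL(V)$ of the open set where $u$ has rank $m$ in the vector bundle $\bigoplus\Lambda_j^\perp$ over $W$. So $Y$ is smooth and irreducible, and $\cO_Y$ has a Koszul resolution with terms $\bigwedge^\beta(\bigoplus\Lambda_j)$.

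Let $\Gamma$ be the total space of $\bigoplus\ell_a$ over $Y$. Its points give matrices with the zeros of $X$. The map $\Gamma\to\Spec R$ is projective and birational, and $I\cO_\Gamma\cong\cO(1)=\det\mathcal U^*$. The total space of $\cO_\Gamma(-1)$ is then a resolution of singularities of $\Spec\Ri$. By Theorem~\ref{rational}, $\cO_\Gamma(k)$ has no higher cohomology and its module of sections is $I^k(km)$. The preimage of the origin of $\Spec R$ is the zero section $Y$. Hence, with $\mathfrak m$ the homogeneous maximal ideal of $R$,
$$H^{p+m}_{\mathfrak m}\big(I^k(km)\big)=H_Y^{p+m}\big(\Gamma,\cO(k)\big)=\bigoplus_{c\in\mathbb Z_{\geq1}^m}H^p\Big(Y,\ \cO(k)\otimes\bigotimes_a\ell_a^{c_a}\Big).$$
The summand indexed by $c$ has degree $-|c|$. We must show that it vanishes for $p>|c|-m$.

Use the Koszul resolution and push forward to $\Gr(m,n)$. A nonzero contribution to the summand has $p=p_1+p_2-\beta$, where
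$$\Sc_\lambda V\subseteq H^{p_2}\Big(W,\ {\textstyle\bigwedge^\beta}\big({\textstyle\bigoplus}\Lambda_j\big)\otimes\bigotimes_a\ell_a^{c_a}\Big),\qquad H^{p_1}\big(\Gr(m,n),\Sc_\lambda\mathcal U\otimes\cO(k)\big)\ne0.$$
Here $|\lambda|=\beta+|c|$ and $p_2\le\dim W=m(m-1)$. By (\ref{Lambda}) and Proposition~\ref{vanishing}(c), we have $\lambda_m\ge m$.

We claim that $p_1\le|\lambda|-m^2$. This is clear if $p_1=0$. Otherwise Bott's theorem on the Grassmannian gives $p_1=s(n-m)$ for some $1\le s\le m$, where $\lambda_s\ge n-m+s+k$, and where $\lambda_{s+1}\le s+k$ if $s<m$. In either case $s+k\ge m$, so $\lambda_s\ge n$. Then $|\lambda|\ge sn+(m-s)m=m^2+p_1$, as claimed. We conclude that
$$p\le(\beta+|c|-m^2)+m(m-1)-\beta=|c|-m.\qedhere$$
\end{proof}

\begin{theorem}\label{gens}
The ideal $\mathcal J$ is generated by the linear, Pl\"ucker, vanishing, and circuit relations. The last three families generate $\mathcal K$. In particular, $\Ri$ is of fiber type.
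\end{theorem}

\begin{proof}
The circuit relations map to the coefficients of $\Delta_J(u,\sum c_ku_k)$, so they lie in $\mathcal J$ by Theorem~\ref{A}(c) and (\ref{invariants}).

The part of $\mathcal J$ of degree $k$ in $y$ is the module of syzygies on a generating set of $I^k$. By Theorem~\ref{linear}, $\mathcal J$ is generated in degree at most one in $x$. The algebra $\mathcal R'$ is defined by the linear and Pl\"ucker relations \cite{EH,BV}, and $\Ri=\mathcal R'/(\fP\cap\mathcal R')$. Let $g\in\fP\cap\mathcal R'$ be homogeneous of degree at most one in $h$. It suffices to show that $g$ lies in the ideal of $\mathcal R'$ generated by the $u_j(h_a)$ with $a\in S_j$, the vanishing relations, and the circuit relations.

Write $g$ in terms of the generators in Theorem~\ref{A}(c) and apply the Reynolds operator of $\SL(V)$. The generators of the first two kinds are invariant, so their coefficients become invariants of degree at most one in $h$. These do not involve $\det h$, and thus lie in $\mathcal R'$.

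The coefficients of $\Delta_J$ span a quotient of $\Sym^{r-1}V^*$, by the map $\phi^{r-1}\mapsto\Delta_J(u,\phi)$. So the contribution of $J$ to $g$ is the image of an element of $(\Sym^{r-1}V^*\otimes B)^{\SL(V)}$ of degree at most one in $h$. Such an element is an invariant of $h$, $u$, and one more vector $v\in V$, of degree $r-1$ in $v$. A determinant of $m$ vectors among $h_1,\dots,h_m,v$ has degree at least $m-1\ge2$ in $h$. By the first fundamental theorem, our invariant is therefore an $\mathcal R'$-linear combination of products $u_{k_1}(v)\cdots u_{k_{r-1}}(v)$. The image of this product is a scalar multiple of the coefficient of $c_{k_1}\cdots c_{k_{r-1}}$ in $\Delta_J(u,\sum c_ku_k)$, which is a circuit relation.

This proves the first claim. The others follow by taking degree zero in $x$.
\end{proof}

The next example shows that the degree bound is attained, which completes the proof of Theorem~\ref{main}. For $m=3$, the Pl\"ucker relations of a generic matrix already attain it.

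\begin{example}\label{sharp}
Let $m\ge4$. Take a cycle on $[m]$, repeat each of its edges $m-2$ times, and add one chord. The resulting set $J$ of $(m-1)^2$ edges is an $(m-1)$-circuit and contains no other. Let $X$ consist of these columns and a last column $n$ without zeros. The coefficient of $c_n^{m-1}$ in $D_J$ is nonzero modulo the Pl\"ucker relations, by Lemma~\ref{circuit}. In every monomial of its multidegree, each variable has $n$ among its indices, whereas no vanishing relation does. By Theorem~\ref{gens}, $\mathcal K$ has a minimal generator of degree $m-1$. In particular, neither $\Fi$ nor $\Ri$ is Koszul.
\end{example}

\section{Three zeros in a column}

In this section $K$ is any field. We first show that all extended Rees algebras defined over the prime field appear in the blowup algebras of sparse matrices. Equations are encoded by von Staudt's constructions, as in Mn\"ev's universality theorem and Vakil's Murphy's law \cite{Va,LV}. Since our rings are domains, the resulting scheme of plane configurations appears only as the center of a blowup.

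\begin{theorem}\label{chart}
Let $\mathfrak b\subset K[z]=K[z_1,\dots,z_e]$ be generated by polynomials with integer coefficients, and let $\mathcal E=K[z][\theta,\mathfrak b/\theta]$. There is a sparse matrix with at most three zeros in each column with the following property. For every $\zeta\in\Spec\mathcal E$ with $\theta(\zeta)=0$, each of $\Proj\Ri$ and $\Proj\Fi$ has an open subset isomorphic to a neighborhood of $(\zeta,0)$ in the product of $\Spec\mathcal E$ with an affine space.
\end{theorem}

\begin{proof}
\emph{Step 1: a plane configuration.} Introduce a variable for each intermediate result in the evaluation of the generators of $\mathfrak b$. This gives variables $v_1,\dots,v_N$ and an ideal $\mathfrak b_1$ generated by polynomials of the forms $v_i+v_j-v_k$, $v_iv_j-v_k$, and $v_i-1$. After a triangular change of variables, $K[v]=K[z,\epsilon]$ and $\mathfrak b_1=(\mathfrak b,\epsilon)$.

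Consider the following $m=7+4N$ vectors. The first seven are
$$q_1,\dots,q_7=(1,0,0),\ (0,1,0),\ (0,0,1),\ (1,1,1),\ (1,1,0),\ (1,0,1),\ (0,1,1).$$
For $1\le i\le N$ we add
$$q_i^1=(0,v_i,1),\quad q^2_i=(1,v_i,1),\quad q^3_i=(1,v_i,0),\quad q^4_i=(-v_i,0,1).$$
Index the vectors by $[m]$, and let $\mathcal T$ consist of the following triples:
\begin{enumerate}[(i)]
\item $125$, $345$, $136$, $246$, $237$, $147$;
\item $q^1_i$, $q^2_i$, $q^3_i$, $q^4_i$ together with any two points of $237$, $246$, $125$, $136$, respectively;
\item $\{q^1_i,q^2_i,q_1\}$, $\{q_3,q^2_i,q^3_i\}$, $\{q^1_i,q^4_i,q_5\}$;
\item $\{q^1_i,q^2_k,q^3_j\}$, $\{q^1_k,q^4_i,q^3_j\}$, or $\{q^1_i,q_4,q_1\}$, for each generator $v_i+v_j-v_k$, $v_iv_j-v_k$, or $v_i-1$ of $\mathfrak b_1$, respectively.
\end{enumerate}
Now let the vectors move. Fix $q_1,\dots,q_4$. Keep the first coordinate of $q_5$ and of the $q_i^3$, and the last coordinate of the remaining vectors, equal to $1$. Take the other $2(m-4)$ coordinates as the variables of a polynomial ring $P$. Let $\mathfrak c\subset P$ be generated by the determinants $[S]$ of the triples $S\in\mathcal T$. The determinants in (i) return $q_5,q_6,q_7$ to their positions, those in (ii) put the other points on their lines, and those in (iii) equate the four parameters belonging to $v_i$. Those in (iv) then become the generators of $\mathfrak b_1$, up to sign. Therefore $P=K[z,\epsilon']$ and $\mathfrak c=(\mathfrak b,\epsilon')$ for suitable variables $\epsilon'$, and
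$$\mathcal E_1=P[\theta,\mathfrak c/\theta]=\mathcal E[\epsilon'/\theta]$$
is a polynomial ring over $\mathcal E$.

\emph{Step 2: connectedness.} At any point of $V(\mathfrak c)$, each triple $S$ has rank exactly two. It gives a linear relation $\bar\lambda_S$ among the $m$ vectors, unique up to a scalar. We claim that the $\bar\lambda_S$ span the space of all relations and form a connected matroid.

The six relations in (i) have the form $\rho_i$ and $\rho_0-\rho_i$, $1\le i\le3$, for a basis $\rho_0,\dots,\rho_3$ of the relations among $q_1,\dots,q_7$. So they are connected. A further point lies on a line $S$ from (i), and gives three relations in (ii). They involve that point with a nonzero coefficient, they are not all proportional, and they lie in a two-dimensional space containing $\bar\lambda_S$. Hence each lies in a circuit with $\bar\lambda_S$. The relations from (i) and (ii) thus span and are connected. Adding further nonzero vectors preserves this, and the claim follows.

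\emph{Step 3: the matrix.} Let $\mathcal S$ consist of $\mathcal T$ and the singletons of $[m]$. Let $X$ consist of a generic $m\times m$ block $H$ and, for each $S\in\mathcal S$, an $m\times(m-|S|)$ block $X_S$ whose zeros fill the rows in $S$. Write $H_S$ for the rows of $H$ indexed by $S$. Let $C\subset\prod_{S\in\mathcal S}\Gr(|S|,m)$ be the closure of the set of tuples of row spaces of the $H_S$, for invertible $H$.

Put $U_S=H^{-1}X_S$. The charts of $\Proj\Fi$ and $\Proj\Ri$ given by the minor $\det H$ are $\Spec K[U]$ and $\Spec K[H,U]$. The latter is the closure of the set of $(H,U)$ with $H$ invertible and $H_SU_S=0$ for all $S$. Restrict to the open sets where all $U_S$ have maximal rank. Taking left kernels makes the first a Zariski locally trivial $\prod\GL_{m-|S|}$-bundle over $C$. The second is a vector bundle over the first, whose fiber consists of the $H$ with $a$th row in the left kernel of $U_{\{a\}}$ for all $a$. So it suffices to prove the assertion for $C$.

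\emph{Step 4: a local ring of $C$.} Let $q$ be the $m\times3$ matrix of the moving vectors. Let $\beta$ be an $m\times(m-3)$ matrix whose first three rows are zero and whose other entries are variables. The rows of
$$H_0\begin{pmatrix}g_0&g_1\\0&1\end{pmatrix},\qquad H_0=(q\mid\beta),$$
parametrize an open subset of $(\PP^{m-1})^m$ isomorphically, where $g_0\in\GL_3$ has upper left entry $1$ and $g_1$ is arbitrary. Over this subset, $C$ is the product of the space of $(g_0,g_1)$ with the blowup $C_0$ of $\Spec P[\beta]$ along the product of the ideals $I_S=I_3((H_0)_S)$, $S\in\mathcal T$.

From now on we omit the three zero rows of $\beta$, and the first three coordinates of relations. Identify $\theta$ with the upper left entry of $\beta$ and put $b=\beta/\theta$. Then $\mathcal E_1[b]$ is a polynomial ring over $\mathcal E$. Let $\cO'$ be its local ring at the point over $\zeta$ where $\epsilon'/\theta=0$ and $b$ is the identity matrix. This point lies over $V(\mathfrak c)$. For each $S$, choose two columns of $q_S$ that have rank two there, and let $\lambda_S$ be the vector of their signed $2\times2$ minors. It reduces to a nonzero multiple of $\bar\lambda_S$, and locally on $\Spec P$ we have
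$$I_S=([S],\ \lambda_S\beta).$$
Thus $I_S\cO'=\theta\cO'$ for all $S$, and $\cO'$ dominates a local ring $\cO$ of $C_0$. It remains to show that $\cO=\cO'$. For this it is enough that $b$ and all $[S]/\theta$ be defined over $\cO$.

Write $I_S\cO=\theta_S\cO$. Then $\theta_S/\theta$ is a unit of $\cO'$, and $w_S=\lambda_S\beta/\theta_S$ lies in $\cO^{m-3}$. Choose $\mathcal B\subseteq\mathcal T$ such that the $\bar\lambda_S$, $S\in\mathcal B$, are a basis of the relations. Both $(\lambda_S)_{S\in\mathcal B}$ and $(w_S)_{S\in\mathcal B}$ are bases of $\cO^{m-3}$, as one may check over $\cO'$. For $S\notin\mathcal B$ write $\lambda_S=\sum_{S'\in\mathcal B}c_{S'}\lambda_{S'}$. Then
$$w_S=\sum_{S'\in\mathcal B}c_{S'}\frac{\theta_{S'}}{\theta_S}\,w_{S'},$$
so each $c_{S'}\theta_{S'}/\theta_S$ lies in $\cO$. If $S'$ belongs to the fundamental circuit of $S$, then $c_{S'}$ is a unit. In that case $\theta_{S'}/\theta_S$ lies in $\cO$, and it is a unit there because it is one in $\cO'$. By Step 2, all $\theta_S$ generate the same ideal of $\cO$. This ideal contains the entries of $\beta$, since the $\lambda_S$ span. In particular $\theta/\theta_S$ lies in $\cO$, and it is again a unit. So $\theta\cO$ contains the entries of $\beta$ and all $[S]$, as required.
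\end{proof}

To deduce Theorem~\ref{murphy} we realize the given singularity on a blowup of affine space. The change of variables is the one in Tougeron's implicit function theorem \cite{Tou}.

\begin{proof}[Proof of Theorem~\ref{murphy}]
We may assume that $Z$ is defined by a radical ideal $\mathfrak a\subset k[x_1,\dots,x_e]$ of pure height $c$, where $k$ is the prime field. Choose $F=(F_1,\dots,F_c)$ in $\mathfrak a$ generating $\mathfrak a$ at each of its minimal primes, and let $F'$ be the Jacobian matrix. Since $k$ is perfect, prime avoidance gives an element
$$\gamma\in I_c(F')\cap\big((F):\mathfrak a\big)$$
outside these primes. Then $\mathfrak a=(F):\gamma^\infty$, and $\gamma(z)=0$ because $z$ is singular. By Cramer's rule, $F'\Theta$ is $\gamma$ times the identity for some $e\times c$ polynomial matrix $\Theta$.

Let $y=(y_1,\dots,y_c)$ be new variables and put $x'=x+\gamma^2\Theta y$. Taylor expansion gives
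$$F(x')=F(x)+\gamma^3(y+\gamma\,\Xi),\qquad\gamma(x')=\gamma\,\omega,$$
where $\Xi$ has entries in $(y)^2$ and $\omega\in1+(y)$. Put $s=\omega^{-3}(y+\gamma\,\Xi)$. The map $(x,y)\mapsto(x',s)$ is the identity on $\{y=0\}$ and is \'etale along it. Moreover
$$F(x')-\gamma(x')^3s=F(x).$$
The ring $L=k[x][F/\gamma^3]$ is the quotient of $k[x,s]$ by $(F-\gamma^3s):\gamma^\infty$. Saturation commutes with flat maps, so near $\{y=0\}$ the preimage of $\Spec L$ is $V(\mathfrak a)\times\mathbb A^c$. Hence the completion of $L\otimes_kK$ at $(z,0)$ is a power series ring over $\widehat\cO_{Z,z}$.

Apply Theorem~\ref{chart} to $\mathfrak b=(\gamma^3,F_1,\dots,F_c)$, after clearing denominators. If $\eta=\gamma^3/\theta$, then $\mathcal E[\eta^{-1}]=(L\otimes_kK)[\eta^{\pm1}]$. Take for $\zeta$ the point $(z,0)$ with $\eta=1$, where $\theta=\gamma^3$ vanishes. This produces the required local rings on $\Proj\Ri$ and $\Proj\Fi$. Away from the irrelevant ideal, the spectrum of either algebra is locally the product of its $\Proj$ with $\mathbb A^1\setminus\{0\}$, which finishes the proof.
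\end{proof}

\begin{remark}
Theorem~\ref{murphy} holds in every characteristic. The proof of Theorem~\ref{main} uses characteristic zero through the theorems of Kawamata--Viehweg, Bott, and Boutot, and through the Reynolds operator. We do not know whether Theorem~\ref{main} holds in every positive characteristic, with $F$-rationality in place of rational singularities, as it does for two rows by \cite{Sparse}.
\end{remark}

\end{document}
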